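\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\oY}{\overline{Y}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oE}{\overline{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title[Invariant cones for marked cubic surfaces]{A short proof of the
$W(E_6)$-invariant cone theorems for the moduli space of marked cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schock determined the cones of $W(E_6)$-invariant effective divisors and curves
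on two compactifications of the moduli space of marked cubic surfaces: Naruki's
space $\oY$, and the stable pair space $\wY$ of Hacking, Keel and Tevelev. We
give a short proof. It rests on adjunction for the Segre cubic and on B\'ezout's
theorem in a plane, and it needs neither the effective cones nor the normal
bundles of the exceptional divisors of $\wY\to\oY$. The same lemmas give Schock's
stable base locus decomposition, birational models and log minimal model program,
with two corrections.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be the moduli space of smooth complex cubic surfaces with a labelling of
their 27 lines. The Weyl group $W(E_6)$ acts on $Y$ by changing the labels, and
\emph{invariant} will always refer to this action. Naruki \cite{Na} found an
equivariant smooth compactification $\oY$, whose boundary consists of 36 divisors
of type $A_1$ and 40 of type $A_2^3$. Contracting the latter gives the GIT moduli
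space $\oM$. The stable pair compactification $\wY$ of \cite{HKT} is the top of
the tower
\[
 \wY\longrightarrow\oY_2\longrightarrow\oY_1\longrightarrow\oY,
\]
in which one blows up first the points, then the curves, and then the surfaces
where four, three and two $A_1$ divisors meet.

The main result of Schock's paper \cite{Sch} describes the invariant cones of
divisors and curves of $\oY$ and $\wY$. It consists of Theorems~\ref{A}
and~\ref{C} below, and our purpose is to give a simple proof of it. We also
derive the remaining results of that paper, Theorems~\ref{B} and~\ref{D}.

As in \cite{Sch}, the type of a stratum lists the types of the divisors that cut
it out, and $B_\tau$ is the sum of the strata of type $\tau$. We abbreviate
$A=B_{A_1}$ and $C=B_{A_2^3}$.

\begin{theorem}[Theorem~\ref{conesY}]\label{A}
On $\oY$, the invariant effective cone is spanned by $A$ and $C$, the invariant
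cone of curves by $B_{3A_1}$ and $B_{2A_1A_2^3}$, and the invariant nef cone by
$A+3C$ and $A+C$.
\end{theorem}

Write $[D_1,D_2]$ for the cone spanned by two classes, with a round bracket when
the corresponding ray is omitted. Let $\bB(D)$ be the stable base locus of $D$,
and $\oY(D)$ the $\Proj$ of its section ring.

\begin{theorem}[Theorems~\ref{sbl} and~\ref{models}]\label{B}
The nonzero invariant effective $\bQ$-divisors $D$ on $\oY$ behave as follows.
\[
\begin{array}{c|c|c}
 D & \bB(D) & \oY(D)\\ \hline
 \text{ray of } C & C & \text{point}\\
 (C,\,A+3C) & C & \oM\\
 \text{ray of } A+3C & \emptyset & \oM\\
 (A+3C,\,A+C) & \emptyset & \oY\\
 \text{ray of } A+C & \emptyset & \oW\\
 (A+C,\,5A+3C) & B_{2A_1} & \oX\\
 \text{ray of } 5A+3C & B_{2A_1} & \oV\\
 (5A+3C,\,A) & A & \oV\\
 \text{ray of } A & A & \text{point}
\end{array}
\]
Here $\oY\to\oW$ is a small contraction, which maps each $2A_1$ surface by a
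pencil of conics onto a $\bP^1$ of singular points. Its flip is $\oX$, and
$\oX\to\oV$ is a birational morphism contracting each $A_1$ divisor to a point.
\end{theorem}

On $\wY$, the strict transforms of the $A_1$ and $A_2^3$ divisors have types $a$
and $b$, and the exceptional divisors over $kA_1$ strata have type $a_k$. The 45
Eckardt divisors, along which three coplanar lines become concurrent, have type
$e$.

\begin{theorem}[Theorems~\ref{eff} and~\ref{nef}]\label{C}
On $\wY$, the invariant effective cone is spanned by
$B_a,B_{a_2},B_{a_3},B_{a_4},B_b$. The invariant cone of curves is spanned by the
$B_\tau$ for $\tau$ in the list
\begin{equation}\label{types}
 aa_2a_3,\ \ aa_2a_4,\ \ aa_3a_4,\ \ a_2a_3a_4,\ \ aa_2b,\ \ aa_3b,\ \
 a_2a_3b,\ \ aa_2e .
\end{equation}
In the basis $B_a,B_{a_2},B_{a_3},B_{a_4},B_b$, the invariant nef cone is spanned
by
\begin{gather*}
 (5,6,7,8,3),\qquad(3,6,7,8,3),\qquad(1,2,3,4,3),\\
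 (1,2,3,4,1),\qquad(1,2,3,2,3),\qquad(1,2,3,2,2).
\end{gather*}
\end{theorem}

By Kleiman's criterion, an invariant divisor on either space is therefore nef
(ample) exactly when it is nonnegative (positive) on the listed curves.

Let $B$ be the whole boundary of $\wY$, and let $E=B_e$. By the \emph{model} of
$(\wY,cB+dE)$ we mean the ample model of $K_{\wY}+cB+dE$. For rational $c,d$ this
is the $\Proj$ of the log canonical ring.

\begin{theorem}[Proposition~\ref{lc} and Theorem~\ref{mmp}]\label{D}
Let $0\le c\le1$ and $0\le d\le2/3$. If $4c+25d<1$, then $K_{\wY}+cB+dE$ is not
effective. Otherwise the model of $(\wY,cB+dE)$ is
\[
\begin{array}{ll}
 \text{a point} & \text{if } 4c+25d=1,\\
 \oM & \text{if } 2c+12d\le1<4c+25d,\\
 \oY & \text{if } c+4d\le1<2c+12d,\\
 \oY_1 & \text{if } c+3d\le1<c+4d,\\
 \oY_2 & \text{if } c+2d\le1<c+3d,\\
 \wY & \text{if } 1<c+2d,
\end{array}
\]
and in the last case $K_{\wY}+cB+dE$ is ample. The pair is log canonical if and
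only if $d\le2/9$.
\end{theorem}

Theorems~\ref{A} and~\ref{C} are exactly as in \cite{Sch}. Each of the other two
corrects one assertion in the September 2023 version of that paper. First, the
model is said there to be $\oX$ on all of $(A+C,A)$, whereas the $A_1$ divisors
are contracted on $[5A+3C,A)$. Second, the pair is said to be log canonical for
all $d\le2/3$. This fails at the Fermat cubic, where 18 Eckardt divisors meet:
blowing up that point gives log discrepancy $4-18d$. The list of models in
Theorem~\ref{D} is not affected.

\subsection{Context}

The proof in \cite{Sch} descends through the boundary stratification, following
Keel and McKernan's work on $\oM_{0,n}$ \cite{KMc}. It identifies the five types
of boundary divisors of $\wY$, their normal bundles, and the nine types of
boundary surfaces. It then studies effective divisors on each of these and
computes a table of 48 intersection numbers. Casalaina-Martin, Grushevsky and
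Hulek \cite{CGH} prove an equivalent form of Theorem~\ref{A} using cubic surfaces
with a line and a Hassett space of seven weighted points. We know of no other
proof of Theorem~\ref{C}.

We replace the descent by one observation. If $H$ is the hyperplane class of
$\oM\subset\bP^9$ and $D_\alpha$ is a single $A_1$ divisor, then the
non-invariant class $H+D_\alpha$ is trivial on $D_\alpha$, hence nef. This gives
two of the six nef generators on $\wY$, and it reduces the nefness of the other
four to a question about plane curves. The effective cones are then deduced from
these nef classes.

Several ingredients are borrowed. The normal bundle of $D_\alpha$ was computed,
in another basis, by Colombo and van Geemen \cite[4.3]{CvG}. Our class $P_1$
follows Looijenga's twist of a line bundle by an arrangement \cite{Lo}, and the
proof of Lemma~\ref{P} imitates the toric proof that hypersimplices give nef
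divisors on permutohedral varieties (for these polytopes see \cite{Po}). From
\cite{Sch} we keep the idea of restricting an effective divisor to $D_\alpha$,
the use of conics, the basepoint-free theorem and the existence of flips for
Theorem~\ref{B}, and the splitting into an ample and an exceptional part for
Theorem~\ref{D}. No result of \cite{Sch}, \cite{KMc} or \cite{CGH} is used.

\subsection{Outline}

Section~\ref{s2} recalls the classical description of $\oY$ and proves three
lemmas, which Section~\ref{s3} applies to $\oY$. Section~\ref{s4} constructs the
two remaining nef classes on $\wY$ and locates the curves \eqref{types}.
Section~\ref{s5} proves Theorems~\ref{C} and~\ref{D}. The cone theorems need only
Sections~\ref{s2}, \ref{s31}, \ref{s4} and~\ref{s51}.

\section{Naruki's compactification}\label{s2}

Equalities of divisors are meant up to $\bQ$-linear equivalence, and pullbacks
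are omitted from the notation. Averaging over $W(E_6)$ gives three standard
facts. The invariant nef cone is dual to the invariant cone of curves. Its
interior consists of the invariant ample classes. An invariant effective class
is a nonnegative combination of invariant boundary divisors and an invariant
effective divisor without boundary components.

\subsection{Divisors on $\oY$}

We start from the following description, due to Naruki \cite{Na} and Colombo and
van Geemen \cite{CvG}. The bracketed numbers locate the statements in the arXiv
version of \cite{CvG}.

\begin{proposition}\label{facts}
The variety $\oY$ is a smooth projective fourfold with simple normal crossings
boundary, and the following hold.
\begin{enumerate}
\item The $A_1$ divisors $D_\alpha$ are indexed by the positive roots of $E_6$.
For each $k=1,\dots,4$, the nonempty intersections
$D_I=\bigcap_{\alpha\in I}D_\alpha$ with $|I|=k$ are irreducible and form one
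orbit. The $A_2^3$ divisors also form one orbit. \textup{[1.7, 4.4--4.10]}
\item There is an equivariant morphism $\oY\to\oM\subset\bP^9$ onto the normal
variety $\oM$, which contracts the $A_2^3$ divisors to 40 points and is an
isomorphism elsewhere. Each $A_2^3$ divisor is $(\bP^1)^3$, with normal bundle
$\cO(-1,-1,-1)$. \textup{[1.3, 3.2]}
\item The group $\Pic\oY$ is a lattice, and $A,C$ form a basis of its invariant
part over $\bQ$. If $H$ is the hyperplane class of $\bP^9$ and $\oE$ is the sum
of the Eckardt divisors on $\oY$, then \textup{[2.4, 2.7]}
\[
 A=4H-3C,\qquad K_{\oY}=C-H,\qquad \oE=25H-12C.
\]
\item The image of $D_\alpha$ in $\bP^9$ is the Segre cubic threefold. The
divisor $D_\alpha$ is its blowup at the ten nodes, and $C$ cuts out the ten
exceptional quadrics. There are fifteen $4A_1$ points on $D_\alpha$.
\textup{[4.4, 4.5]}
\item The image of a $2A_1$ surface is a plane, and the surface is its blowup at
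four general points. The divisor $C$ cuts out the four exceptional curves, and
the other $A_1$ divisors cut out the six lines joining the four points.
\textup{[4.5, 4.10]}
\item Each Eckardt divisor is fixed pointwise by a nontrivial involution of
$\oY$ belonging to $W(E_6)$. \textup{[1.7]}
\end{enumerate}
\end{proposition}

In (5) we choose coordinates $(x:y:z)$ in which the four points are
$(1:\pm1:\pm1)$. The $3A_1$ curves in this plane are then the lines $x=\pm y$,
$y=\pm z$, $z=\pm x$, and the $4A_1$ points are the three coordinate points.

\subsection{Intersection-theoretic lemmas}

\begin{lemma}\label{key}
The class $H+D_\alpha$ is trivial on $D_\alpha$, and nef on $\oY$.
\end{lemma}

\begin{proof}
The exceptional quadric over a threefold node has discrepancy one, so
$K_{D_\alpha}=(C-2H)|_{D_\alpha}$. Since $K_{\oY}=C-H$, adjunction gives the
first claim. On a curve not contained in $D_\alpha$, both $H$ and $D_\alpha$ are
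nonnegative.
\end{proof}

Let $F$ be the exceptional divisor of $\oY_1\to\oY$, and let
$D'_\alpha\subset\oY_1$ be the strict transform of $D_\alpha$. Note that $F$ and
$C$ are disjoint, and that $H$ is trivial on both.

\begin{lemma}\label{four}
The classes $H$, $2H-C$, $2H-F$ and $4H-2F-C$ are nef on $\oY_1$. On $\oY$, the
class $2H-C$ is positive on every irreducible curve not contained in $B_{2A_1}$.
\end{lemma}

\begin{proof}
Curves in $F$ or $C$ satisfy the claims, because $-F|_F$ and $-C|_C$ are ample.
Let $\gamma\subset\oY_1$ be any other irreducible curve, and put
\[
 h=H\cdot\gamma>0,\qquad p=F\cdot\gamma\ge0,\qquad q=C\cdot\gamma\ge0.
\]
For nefness it suffices to show that $q\le2h$ and $2p+q\le4h$.

If $\gamma\subset D'_\alpha$, then $D'_\alpha\cdot\gamma=-h-p$ by
Lemma~\ref{key}. So if $\gamma$ lies in at most one $D'_\alpha$, then
\[
 4h-4p-3q=\sum_\alpha D'_\alpha\cdot\gamma\ge-h-p.
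\]
Thus $p+q\le\frac53h<2h$. This gives both inequalities, and also the last claim
of the lemma.

Otherwise $\gamma$ is the strict transform of a curve of degree $h$ in one of the
planes. Its multiplicities add up to $p$ at the coordinate points and to $q$ at
the points $(1:\pm1:\pm1)$. Consider the two pairs of coprime forms
\[
 x^2-y^2,\quad y^2-z^2\qquad\text{and}\qquad x^2(y^2-z^2),\quad y^2(x^2-z^2).
\]
All four vanish at $(1:\pm1:\pm1)$, and the quartics vanish doubly at the
coordinate points. One form in each pair does not vanish identically on the
curve, so B\'ezout's theorem gives $q\le2h$ and $2p+q\le4h$.
\end{proof}

\begin{lemma}\label{bounds}
Let $D$ be an effective $\bQ$-divisor on $\oY$ of class $nH-mC$, with
multiplicity at least $m_4\ge0$ at every $4A_1$ point. If some $D_\alpha$ is not
a component of $D$, then $m\le\frac35n$ and $m_4\le\frac45n$. In particular
$n\ge0$.
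\end{lemma}

\begin{proof}
The class $nH-mC-m_4F$ is effective on the threefold $D'_\alpha$. There
$H^3=3$, $C^3=10\cdot2$ and $F^3=15$ by Proposition~\ref{facts}(4), and all mixed
products vanish. Intersecting with the squares of the nef classes $2H-C$ and
$2H-F$ gives $12n-20m\ge0$ and $12n-15m_4\ge0$.
\end{proof}

\section{Invariant birational geometry of $\oY$}\label{s3}

Put $N=2H-C$ and $T=H+A=5H-3C$, so that
\[
 4H=A+3C,\qquad 2N=A+C,\qquad 4T=5A+3C.
\]

\subsection{The cones of divisors and curves}\label{s31}

\begin{theorem}\label{conesY}
The invariant effective cone of $\oY$ is $[A,C]$, the invariant nef cone is
$[H,N]$, and the invariant cone of curves is $[B_{3A_1},B_{2A_1A_2^3}]$.
\end{theorem}

\begin{proof}
An invariant effective divisor without boundary components has class
$nH-mC=\frac n4A+(\frac{3n}4-m)C$, and both coefficients are nonnegative by
Lemma~\ref{bounds}.

By Proposition~\ref{facts}(5), a class $nH-mC$ has degree $n-2m$ on a $3A_1$
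curve and degree $m$ on a $2A_1A_2^3$ curve. Both are nonnegative exactly when
the class lies in $[H,N]$, and $H$ and $N$ are nef by Lemma~\ref{four}. This
gives the nef cone and, dually, the cone of curves.
\end{proof}

\subsection{Stable base loci}

\begin{theorem}\label{sbl}
The stable base locus of a $\bQ$-divisor $D$ is $C$ for $D\in[C,H)$, empty for
$D\in[H,N]$, $B_{2A_1}$ for $D\in(N,T]$, and $A$ for $D\in(T,A]$.
\end{theorem}

\begin{proof}
The classes
\[
 N=2\bigl(K_{\oY}+\tfrac12A\bigr)\qquad\text{and}\qquad
 H+D_\alpha=3\bigl(K_{\oY}+\tfrac13A+\tfrac13D_\alpha\bigr)
\]
are nef, and they are big because $H$ is big and $3N=2H+A$. The pairs shown are
klt, so both classes are semiample by the basepoint-free theorem
\cite[Theorem~3.3]{KM}. So is $H$. Hence $\bB(D)$ is empty on $[H,N]$, lies in
$C$ on $[C,H]$, and lies in $A$ on $[N,A]$. Since
$T=(H+D_\alpha)+(A-D_\alpha)$ for every $\alpha$, a point of $\bB(T)$ lies on at
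least two $A_1$ divisors. Thus $\bB(D)\subset B_{2A_1}$ on $[N,T]$.

For the reverse inclusions write $D=nH-mC$. If $m<0$, then $D$ is negative on
every curve in $C$. If $m>n/2$, then $D$ has degree $2n-4m<0$ on the conics
through the four points of each plane, so $B_{2A_1}\subset\bB(D)$. If $m>3n/5$,
then $A\subset\bB(D)$ by Lemma~\ref{bounds}.
\end{proof}

\subsection{Birational models}

We use repeatedly that adding an effective exceptional divisor to a pullback
does not change its section ring.

\begin{theorem}\label{models}
The models $\oY(D)$ are those listed in Theorem~\ref{B}.
\end{theorem}

\begin{proof}
Classes in $(H,N)$ are ample. As $C$ is exceptional over $\oM$, the model is
$\oM$ on $(C,H]$ and a point for $C$. By Theorem~\ref{sbl} and induction on $k$,
the only member of $|kA|$ is $kA$, so $\oY(A)$ is a point.

Let $\phi\colon\oY\to\oW$ be the contraction defined by $N$. On a $2A_1$ surface
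$D_\alpha\cap D_\beta$, the class $N$ is the pencil of conics. So the exceptional
locus of $\phi$ is $B_{2A_1}$, by Lemma~\ref{four}. As $\phi$ is small, $\oW$ is
singular along the image of this locus. For $k\ge3$ the class
$kN-K_{\oY}-A=H+(k-2)N$ is ample. By Kawamata--Viehweg vanishing, $kN-D_\alpha$,
$kN-D_\beta$ and $kN-D_\alpha-D_\beta$ have no higher cohomology. The Koszul
complex then shows that all sections of $kN$ on $D_\alpha\cap D_\beta$ extend to
$\oY$, so the image of this surface is $\bP^1$.

The class $T=3(K_{\oY}+\frac23A)=3N-H$ is $\phi$-antiample, and
$(\oY,\frac23A)$ is klt. So the flip $\oX\to\oW$ exists
\cite[Theorem~1.2]{BCHM}. It is small, it is an isomorphism away from the curve
$\phi(B_{2A_1})$, and $T$ is relatively ample on it. We keep the same letters for
strict transforms on $\oX$; section rings are unchanged.

By Theorem~\ref{sbl} there is an effective $T'\sim_\bQ T$ containing no
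$D_\alpha$. On $\oY$ we have $T|_{D_\alpha}=(A-D_\alpha)|_{D_\alpha}$ by
Lemma~\ref{key}. This divisor is exceptional for $\phi|_{D_\alpha}$, hence rigid,
so $T'\cap D_\alpha\subset B_{2A_1}$. On $\oX$, the pullback of $T'$ to the
normalization of $D_\alpha$ is therefore effective, exceptional and nef over
$\phi(D_\alpha)$. It vanishes by the negativity lemma \cite[Lemma~3.39]{KM}.
Thus $T'$ and $A$ are disjoint on $\oX$.

Since $2T=3N+A$ and $N$ is semiample, it follows that $T$ is semiample on $\oX$.
Being big, and trivial on $A$, it defines a birational morphism $\oX\to\oV$ that
contracts each $D_\alpha$ to a point. So the model is $\oV$ on $[T,A)$. Finally,
$N$ and $T$ are nef on $\oX$ and $N+\varepsilon T$ is ample for small
$\varepsilon>0$, so the model is $\oX$ on $(N,T)$.
\end{proof}

\section{The stable pair compactification}\label{s4}

\subsection{Divisors on $\wY$}

Let $\wD_I\subset\wY$ be the boundary divisor with image $D_I$, and put
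$B_k=\sum_{|I|=k}\wD_I$. Thus $B_1=B_a$, and $B_k=B_{a_k}$ for $k\ge2$. In local
coordinates, $\wY\to\oY$ is the toric blowup given by barycentric subdivision of
an orthant. Hence the boundary of $\wY$ has simple normal crossings, $\wD_I$ meets
$\wD_J$ only if $I\subset J$ or $J\subset I$, and
\[
 D_\alpha=\sum_{I\ni\alpha}\wD_I,\qquad F=B_4,\qquad C=B_b.
\]
By Proposition~\ref{facts}(1) and (3), the invariant classes have basis
$H,B_2,B_3,B_4,B_b$, and
\begin{equation}\label{H}
 4H=B_1+2B_2+3B_3+4B_4+3B_b .
\end{equation}
For $j=1,2$ define $P_j=jH+\sum_{k=1}^4\min(j,k)B_k$. By \eqref{H},
\begin{equation}\label{Pj}
 P_1=5H-B_2-2B_3-3B_4-3B_b,\qquad P_2=6H-B_3-2B_4-3B_b,
\end{equation}
so $P_1,P_2,H,B_4,B_b$ is another basis.

\begin{lemma}\label{P}
The class $P_j$ is nef, and trivial on each component of $B_j$.
\end{lemma}

\begin{proof}
For any set $J$ of $j$ positive roots,
\[
 P_j=\sum_{\alpha\in J}(H+D_\alpha)+R_J,\qquad
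 R_J=\sum_I\bigl(\min(|I|,|J|)-|I\cap J|\bigr)\wD_I .
\]
The divisor $R_J$ is effective, and involves only sets $I$ incomparable with $J$.
Given $w\in\wY$, the sets $I$ with $w\in\wD_I$ form a chain, so we can choose $J$
comparable with all of them. Then $w\notin R_J$, and by Lemma~\ref{key} the class
$P_j$ is nonnegative on every irreducible curve through $w$. Finally $\wD_J$ is
disjoint from $R_J$, and $H+D_\alpha$ is trivial on $\wD_J$ for $\alpha\in J$.
\end{proof}

\subsection{Curve strata}

Let $S=\wD_{\{\alpha\}}\cap\wD_{\{\alpha,\beta\}}$ be a surface of type $aa_2$.
It is the plane of Proposition~\ref{facts}(5), blown up at $(1:\pm1:\pm1)$ and at
the three coordinate points. Indeed, this describes $D'_\alpha\cap D'_\beta$. The
next centre meets that surface in a divisor, and the last centre meets the strict
transform of $D_\alpha$ in a divisor, so neither blowup changes it.

On $S$, the exceptional curves over the four points have type $aa_2b$, those over
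the three points have type $aa_2a_4$, and the six lines have type $aa_2a_3$.

\begin{lemma}\label{eck}
Curves of type $aa_2e$ exist, and each is the strict transform of a coordinate
line on one of the surfaces $S$. Moreover
\[
 E=25H-2B_2-6B_3-12B_4-12B_b .
\]
\end{lemma}

\begin{proof}
Let $E_0$ be an Eckardt divisor on $\oY$ or $\wY$, let $\sigma$ be its
involution, and let $w\in E_0$. Near $w$, the map $\sigma$ is a reflection with
mirror $E_0$. No boundary divisor is this mirror, so
\begin{equation}\label{tangent}
\parbox{0.82\textwidth}{every $\sigma$-stable boundary divisor through $w$ is
tangent to the $(-1)$-eigenvector of $\sigma$ at $w$.}
\end{equation}

On $\wY$, boundary divisors of the same type are disjoint, so all those through
$w$ are $\sigma$-stable. By \eqref{tangent}, $\sigma$ acts nontrivially on every
boundary stratum through $w$. Suppose $E_0$ meets $S$. Then $E_0\cap S$ is a curve
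containing no boundary curve, and $\sigma$ induces an involution of the plane
that permutes the points $(1:\pm1:\pm1)$. The fixed line of such an involution is
one of the six lines, for a transposition, or a coordinate line, for a double
transposition. So $E_0\cap S$ is a coordinate line.

Now let $w\in E_0$ be a $4A_1$ point of $\oY$. The four $A_1$ divisors through $w$
have no common tangent direction, so by \eqref{tangent} $\sigma$ swaps two of
them, say $D_\alpha$ and $D_\beta$. Choose local equations with
$t_\beta=\sigma^*t_\alpha$. Then $E_0=\{t_\alpha=t_\beta\}$, which contains a
stratum $D_I\ni w$ exactly when $\alpha,\beta\in I$. So if $\mu$ Eckardt divisors
contain a given $2A_1$ surface, then $\oE$ has multiplicity $\binom k2\mu$ along
each $kA_1$ stratum, and
\[
 E=25H-12B_b-\mu(B_2+3B_3+6B_4).
\]
Since $P_1+P_2$ is trivial on $S$, formula \eqref{Pj} gives
\[
 E|_S=\bigl((25-11\mu)H-\mu B_4+(6\mu-12)B_b\bigr)|_S .
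\]
The coordinate lines miss the curves of type $aa_2b$, so $E$ has degree zero on
those curves, and $\mu=2$. Then $E|_S=(3H-2B_4)|_S\ne0$, so $E$ does meet $S$.
\end{proof}

\subsection{Intersection numbers}

\begin{proposition}\label{degrees}
The degrees on the curves \eqref{types} are as follows, where $+$ denotes a
positive number.
\[
\begin{array}{c|ccccc}
 & P_1&P_2&H&B_4&B_b\\ \hline
 a_2a_3a_4,\ a_2a_3b & +&0&0&0&0\\
 aa_3a_4,\ aa_3b & 0&+&0&0&0\\
 aa_2a_4 & 0&0&0&-1&0\\
 aa_2b & 0&0&0&0&-1\\
 aa_2a_3 & 0&0&1&1&2\\
 aa_2e & 0&0&1&2&0
\end{array}
\]
\end{proposition}

\begin{proof}
The zeros in the first two columns come from Lemma~\ref{P}. The last four rows
are read off on $S$. A curve in the first two rows maps to a point of $\oY_1$,
namely one where the strict transform of a $3A_1$ curve meets $F$ or $C$. So
$H,B_4,B_b$ have degree zero on it. Its remaining entry is nonnegative by
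Lemma~\ref{P}, and is nonzero because some invariant class is ample.
\end{proof}

\section{Invariant birational geometry of $\wY$}\label{s5}

\subsection{The cones of divisors and curves}\label{s51}

\begin{theorem}\label{eff}
The invariant effective cone of $\wY$ is spanned by $B_1$, $B_2$, $B_3$, $B_4$
and $B_b$.
\end{theorem}

\begin{proof}
An invariant effective divisor without boundary components is the strict
transform of such a divisor $D$ on $\oY$. Let $D$ have class $nH-mC$ and
multiplicity $m_k$ along the $kA_1$ strata. By \eqref{H}, its strict transform has
class
\[
 \sum_{k=1}^4\Bigl(\frac{kn}4-m_k\Bigr)B_k+\Bigl(\frac{3n}4-m\Bigr)B_b .
\]
At a $4A_1$ point, expand an equation of $D$ in coordinates defining the four
$A_1$ divisors. Some monomial of degree $m_4$ occurs. Its $k$ smallest exponents
add up to at most $km_4/4$, so $m_k\le km_4/4$. By Lemma~\ref{bounds}, $m_4\le n$
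and $m\le3n/4$. Hence all the coefficients are nonnegative.
\end{proof}

\begin{theorem}\label{nef}
The invariant cone of curves of $\wY$ is spanned by the $B_\tau$ with $\tau$ in
\eqref{types}. The invariant nef cone is spanned by
\[
 P_1,\quad P_2,\quad H,\quad 2H-B_b,\quad 2H-B_4,\quad 4H-2B_4-B_b .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{degrees}, a class $x_1P_1+x_2P_2+tH-uB_4-vB_b$ is nonnegative
on the curves \eqref{types} exactly when the six numbers
\begin{equation}\label{six}
 x_1,\quad x_2,\quad u,\quad v,\quad t-u-2v,\quad t-2u
\end{equation}
are nonnegative. The last four conditions define the cone over the quadrilateral
in the plane $t=1$ with vertices $(u,v)=(0,0)$, $(0,\frac12)$, $(\frac12,0)$,
$(\frac12,\frac14)$. So the six conditions define the cone spanned by the six
listed classes. These are nef by Lemmas~\ref{P} and~\ref{four}. Hence this cone is
the invariant nef cone, and the statement about curves follows by duality.
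\end{proof}

Multiplying these classes by $4,2,4,2,2,1$ and using \eqref{H} gives the six
vectors of Theorem~\ref{C}, whose proof is now complete.

\subsection{The log minimal model program}

We first determine when the pair is log canonical. This is not needed to find the
models, and it uses two further known facts.
\begin{itemize}
\item A smooth cubic surface has at most nine Eckardt points, unless it is the
Clebsch surface, which has 10, or the Fermat surface, which has 18 \cite{Se}.
\item A reduced hyperplane arrangement with coefficient $d$ is log canonical
exactly when $ds\le r$ for every flat of codimension $r$ lying on $s$ of the
hyperplanes \cite{Mu}.
\end{itemize}

\begin{proposition}\label{lc}
For $0\le c\le1$ and $d\ge0$, the pair $(\wY,cB+dE)$ is log canonical if and only
if $d\le2/9$.
\end{proposition}

\begin{proof}
Fix $w\in\wY$, and let $G$ be generated by the involutions of the Eckardt divisors
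through $w$. The group $G$ preserves each boundary divisor through $w$, and by
\eqref{tangent} it acts trivially on the conormal line of that divisor at $w$.
Averaging gives $G$-invariant local equations for these divisors. Complete them to
analytic coordinates in which $G$ acts linearly and preserves the span of the
added coordinates.

The pair is then locally the product of a normal crossings pair, with coefficient
$c\le1$, and a hyperplane arrangement, with coefficient $d$. In particular every
flat of $E$ meets $Y$. So $s=1$ if $r=1$, $s\le9$ if $r=2$ or $3$, and $s\le18$ if
$r=4$. Thus $r/s\ge2/9$, with equality at the Fermat surface.
\end{proof}

\begin{theorem}\label{mmp}
The models of $(\wY,cB+dE)$ are those listed in Theorem~\ref{D}.
\end{theorem}

\begin{proof}
The blowup formula and \eqref{H} give
\[
 K_{\wY}=-H+B_2+2B_3+3B_4+B_b,\qquad B=4H-B_2-2B_3-3B_4-2B_b.
\]
With Lemma~\ref{eck} we obtain
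\[
 \Delta:=K_{\wY}+cB+dE=nH-m_2B_2-m_3B_3-m_4B_4-m_bB_b,
\]
where
\[
 n=4c+25d-1,\qquad m_b=2c+12d-1,\qquad m_k=(k-1)(c+kd-1).
\]
If one of $m_2,m_3,m_4,m_b,n$ is positive, then so are all later ones in this
list. The pushforward of $\Delta$ to $\oM$ is $nH$, so $\Delta$ is not effective
if $n<0$. If $n=0$, then $\Delta$ is effective and exceptional over $\oM$, and the
model is a point.

Let $n>0$, and let $Z$ be the asserted model. The morphism $\wY\to Z$ contracts
exactly those $B_i$, $i\in\{2,3,4,b\}$, with $m_i\le0$. Replacing these $m_i$ by
zero gives a class $\Delta_Z$ pulled back from $Z$, and $\Delta-\Delta_Z$ is
effective and exceptional over $Z$. It remains to show that $\Delta_Z$ is ample on
$Z$. For $Z=\oM$ it equals $nH$. In general, by \eqref{Pj}, the numbers
\eqref{six} for a class $nH-\sum m_iB_i$ are
\begin{gather*}
 m_2,\qquad m_3-2m_2,\qquad m_2-2m_3+m_4,\qquad 3m_2-3m_3+m_b,\\
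 n+2m_3-m_4-2m_b,\qquad n+5m_2-2m_3-2m_4 .
\end{gather*}
For $\Delta_Z$ they take the following values.
\[
\begin{array}{c|cccc}
 Z&\oY&\oY_1&\oY_2&\wY\\ \hline
 x_1&0&0&0&c+2d-1\\
 x_2&0&0&2(c+3d-1)&2d\\
 u&0&3(c+4d-1)&1-c&2d\\
 v&2c+12d-1&2c+12d-1&5-4c-6d&2-c\\
 t-u-2v&1+d&4-3c-11d&c+d&c+d\\
 t-2u&4c+25d-1&5-2c+d&9-6c-11d&4-c-d
\end{array}
\]
The entries shown as $0$ vanish for every invariant class on $Z$. The others are
positive in the region assigned to $Z$; note that $d>0$ in the last two regions,
and $c<1$ in the region of $\oY_2$. By Theorem~\ref{nef}, $\Delta_Z$ lies in the
interior of the invariant nef cone of $Z$, so it is ample.
\end{proof}

\end{document}
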